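\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mt}{m_{3/2}}
\newcommand{\fv}{\mathbf{5}}
\newcommand{\fb}{\bar{\mathbf{5}}}

\begin{document}
\title{Gaugomaly Mediation with a Radiative $\mu$ Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Messengers with Giudice-Masiero masses compress the gaugino spectrum of anomaly mediation. Existing models of this kind either lack a satisfactory $\mu$ term or obtain one from singlet expectation values and a small parameter. We construct a model that compresses the spectrum, makes the slepton masses squared positive, and solves the $\mu$ problem, with no expectation values in the visible sector other than those of the Higgs doublets. The conformal compensator is the only source of supersymmetry breaking, and every mass is proportional to $\mt$. Two sets of messengers couple symmetrically to the Higgs doublets, one with a K\"ahler mass and the other with a superpotential mass. Their one-loop contributions add in $\mu$ and cancel in $B\mu$, even when the two sets have different masses. We calculate the two-loop $B\mu$ and all scalar masses in closed form. With couplings that stay perturbative up to the unification scale, the higgsino can lie just below the gluino. We also correct the next-to-leading-order messenger threshold in the gaugino masses.
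\end{abstract}

\section{Introduction}

A realistic theory of supersymmetry (SUSY) breaking has to explain why the superpartners do not cause large flavor violation. It also has to explain why the higgsino mass $\mu$, which is supersymmetric, is comparable to the soft masses. Anomaly mediation (AMSB) and gauge mediation (GMSB) both answer the first question and both have difficulty with the second.

AMSB needs no singlet in the hidden sector and fixes the soft terms in terms of the gravitino mass~\cite{rs,glmr}. In its minimal form the sleptons are tachyonic and the gluino is much heavier than the wino. In addition, a tree-level $\mu$ term comes with $|B|=\mt$, a loop factor too large for electroweak symmetry breaking (EWSB).

GMSB has healthy sleptons, but messenger loops that generate $\mu$ normally generate $B\mu$ at the same order~\cite{dgp}. Singlets coupled linearly to the messengers can postpone $B\mu$ to two loops~\cite{dgp,gkr}. A continuous $R$ symmetry can forbid it~\cite{hnp,ks,lop}, although the messenger models of this type have one-loop Higgs soft masses squared~\cite{ks,lop}.

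Hybrids of the two mechanisms go by the name of gaugomaly mediation. Refs.~\cite{cl,nw1,sundrum} lifted the sleptons with the D-type gauge mediation of~\cite{pt}, and ref.~\cite{nw2} gave the messengers Giudice-Masiero (GM) masses~\cite{gm}. Gupta, Kaplan and Zorawski~\cite{gkz} combined these ingredients in a model without singlet expectation values (VEVs) and showed that its gaugino spectrum is compressed. Related spectra were explored in~\cite{unnatural,hiy,hkm}. The $\mu$ problem was left open in~\cite{gkz}: the attempt made there gives $\mu\approx300$~GeV with a 1.5~TeV gluino, so the compression is lost. The models that do include a Higgs sector rely on singlet VEVs. Ref.~\cite{hl} takes $\mu$ from a spurion whose size is unexplained. Ref.~\cite{cailuty} uses three singlets and a coupling of order $10^{-2}$. Other solutions in AMSB also involve new VEVs or gauge groups~\cite{pr,kss,liwang}.

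Here we show that none of these additions is needed. A messenger pair can get a mass proportional to $\mt$ from the K\"ahler potential or from the superpotential, and the two masses have $F/M=-\mt$ and $F/M=+\mt$ respectively. The one-loop $\mu$ is odd in $F/M$ and the one-loop $B\mu$ is even, while neither depends on the overall messenger mass. Two otherwise identical sets of messengers can therefore produce $\mu$ without $B\mu$. The same two mass terms can lift the sleptons without changing the gaugino masses. This removes the hidden-sector contact terms of~\cite{gkz}, along with their sensitivity to unknown GUT thresholds. To our knowledge, the result is the first gaugomaly model that has a compressed spectrum, positive slepton masses squared and $\mu\sim B\sim\mt/16\pi^2$ without a singlet VEV or a small parameter. Like the model of~\cite{cailuty}, it is technically natural rather than generic. The usual tuning of $m_Z$ against the stop masses remains.

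In section 2 we collect the formulae for thresholds in AMSB. Section 3 defines the model and gives the slepton masses, and section 4 gives the gaugino masses at next-to-leading order (NLO). Our main result, the solution to the $\mu$ problem, is in section 5. We present spectra with EWSB in section 6 and conclude in section 7.

\section{Review of AMSB}

We assume that the hidden sector is sequestered, so that SUSY breaking enters only through the compensator $\phi=1+\theta^2\mt$. The natural unit for soft masses is
\begin{equation}
m_0=\frac{\mt}{16\pi^2}.
\end{equation}
We use the GUT normalization of hypercharge, for which the MSSM beta function coefficients are $b_a=(33/5,1,-3)$. Of the MSSM Yukawa couplings we keep only $y_t$. Two combinations of gauge couplings will recur:
\begin{equation}
G_H=3g_2^2+\tfrac35g_1^2,\qquad
G_t=\sum_ac_ag_a^2=\tfrac{16}{3}g_3^2+3g_2^2+\tfrac{13}{15}g_1^2 .
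\end{equation}
We normalize anomalous dimensions and beta functions by $d\ln Z_i/d\ln Q=-\gamma_i/8\pi^2$ and $\beta_\lambda=16\pi^2d\lambda/d\ln Q$. For example, $\gamma_{H_u}=3y_t^2-G_H/2$ in the MSSM. The parameters $A$ and $B$ are the $\theta^2$ components of $\ln y$ and $\ln\mu$, and the gaugino mass $M_a$ is that of $\ln g_a^{-2}$. With these signs the renormalization group equations (RGEs) are those of~\cite{primer}.

After the chiral fields are rescaled, $\phi$ appears in the cutoff $\Lambda\phi$ and in the mass terms. Consider a threshold with mass $M\phi^p$, where $M\gg\mt$, and let $d=p-1$. Primes denote the theory above the threshold, and $\Delta\gamma=\gamma'-\gamma$, $\Delta\beta=\beta'-\beta$. Then
\begin{equation}
\ln Z_i=-\frac{1}{8\pi^2}\left[\int_0^{t_M}\gamma_i'\,dt'+\int_{t_M}^t\gamma_i\,dt'\right],\qquad
t=\ln\frac{Q}{\Lambda|\phi|},\quad t_M=\ln\frac{M|\phi|^d}{\Lambda}.
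\end{equation}
The soft terms are $a_i=\ln Z_i|_{\theta^2}$ and $m_i^2=-\ln Z_i|_{\theta^4}$~\cite{gr,aglr}. Each $\theta^2$ or $\bar\theta^2$ derivative acts as $\frac12\mt(d\,\partial_{t_M}-\partial_t)$. At $t=t_M$,
\begin{equation}
\left(\partial_t^2,\ \partial_t\partial_{t_M},\ \partial_{t_M}^2\right)\ln Z_i
=\frac{-2}{(16\pi^2)^2}\left(\beta\cdot\partial\gamma_i,\ \ \Delta\beta\cdot\partial\gamma_i,\ \ \beta'\cdot\partial\Delta\gamma_i-\Delta\beta\cdot\partial\gamma_i\right),
\end{equation}
where the dot sums over couplings. This gives the known results~\cite{pr,hl}
\begin{align}
a_i&=m_0\left(\gamma_i-d\,\Delta\gamma_i\right),\label{eq:a}\\
m_i^2&=\tfrac12m_0^2\left[\beta\cdot\partial\gamma_i-d(d+2)\,\Delta\beta\cdot\partial\gamma_i+d^2\beta'\cdot\partial\Delta\gamma_i\right].\label{eq:m}
\end{align}
The $A$ term of a Yukawa coupling is minus the sum of the three $a_i$. A superpotential mass has $p=1$ and decouples from these expressions. A GM mass has $p=-1$.

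\section{Messengers and Sleptons}

We take all messenger bilinears $\mathcal O$ to be neutral under an $R$ symmetry. This symmetry is broken by the constant $W_0=\mt M_{Pl}^2$ in the superpotential. Two mass terms are then available,
\begin{equation}
\lambda\int d^4\theta\,\frac{\phi^\dagger}{\phi}\,\mathcal O+\lambda'\int d^2\theta\,\phi\,\frac{W_0}{M_{Pl}^2}\,\mathcal O
=\int d^2\theta\;\mt\left(\lambda\phi^{-1}+\lambda'\phi\right)\mathcal O .
\end{equation}
The second is the mechanism of~\cite{ikyy,cm}, and it introduces no new scale. Both were included for vector-like matter in the unsequestered setting of~\cite{hiy}.

The model has four copies of $\fv\oplus\fb$, as allowed by perturbative unification. They form three sets $A$, $B$ and $C$, each with a conserved messenger number. The sets $I=A,B$ each contain one copy, with doublets $L_I,\bar L_I$, and a pair of gauge-neutral messengers $S_I,\bar S_I$. Messenger number forbids tadpoles for the neutral fields, and they get no VEVs. Set $C$ contains the other two copies. The effective superpotential is
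\begin{align}
W={}&\sum_{I=A,B}\left(z_uH_u\bar L_IS_I+z_dH_d\bar S_IL_I\right)\nonumber\\
&+M_A\phi^{-1}\left(\fb_A\fv_A+r\bar S_AS_A\right)+M_B\phi\left(\fb_B\fv_B-r\bar S_BS_B\right)
+\fb_C\,\mathcal M_C\,\fv_C ,\label{eq:W}
\end{align}
with $M_I=\lambda_I\mt$ and
\begin{equation}
\mathcal M_C=M_C\begin{pmatrix}\kappa\phi^{-1}+\kappa'\phi&\phi\\ \phi&0\end{pmatrix}.
\end{equation}
We take $\lambda_I\gtrsim10$ and expand in $F/M^2$. The parameters $\kappa,\kappa'$ may differ for the doublets and triplets of set $C$.

Three assumptions enter Eq.~(\ref{eq:W}). First, the kinetic terms and Yukawa couplings respect the exchange $A\leftrightarrow B$, which is broken only softly, by the masses. Second, CP is conserved, so all parameters are real. The relative sign of the two singlet masses is then a discrete choice, and we take $r>0$. Their magnitudes need not be related exactly, as we show in section 5.4. Third, the mass terms that are not displayed vanish. Each kind of mass is a holomorphic spurion in $W$, so the nonrenormalization theorem keeps these zeros stable.

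The Yukawa couplings imply $R(H_uH_d)=4$. The $R$ symmetry therefore forbids both a tree-level $\mu$ term and a GM term for the Higgs doublets. All mass matrices are symmetric, so there is no one-loop hypercharge D-term.

Sets $A$ and $B$ have $d(d+2)=0$, and the quarks and leptons have $\Delta\gamma_i=0$. By Eq.~(\ref{eq:m}), these two sets leave the squark and slepton masses at their AMSB values at the threshold.

For set $C$ we use a general result of~\cite{cfs,dkss}. Suppose that messenger pairs have mass eigenvalues $m_j$ and a real symmetric matrix of $F$ terms $F_{jk}$ in the mass basis. At order $F^2$ they contribute $2C_a(i)g_a^4\Lambda_S^2/(16\pi^2)^2$ to $m_i^2$, where $C_a(i)$ is the quadratic Casimir and
\begin{equation}
\Lambda_S^2=\sum_j\frac{F_{jj}^2}{m_j^2}+\sum_{j\neq k}\frac{F_{jk}^2}{m_j^2-m_k^2}\ln\frac{m_j^2}{m_k^2}.
\end{equation}
Let $\kappa+\kappa'=2\sinh\xi$. The eigenvalues of $\mathcal M_C$ are $\pm M_Ce^{\pm\xi}$, and the squared first components of the eigenvectors are $e^{\pm\xi}/(2\cosh\xi)$. Since $F=\mt[\mathcal M_C-2\kappa M_C\,\mathrm{diag}(1,0)]$, we have
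\begin{equation}
\frac{F_{jj}}{m_j}=\mt\left(1\mp\frac{\kappa}{\cosh\xi}\right),\qquad
F_{12}^2=\frac{\kappa^2M_C^2\,\mt^2}{\cosh^2\xi}.
\end{equation}
It follows that $\Lambda_S^2=(2+\sigma)\mt^2$, with
\begin{equation}
\sigma=\frac{2\kappa^2}{\cosh^2\xi}\left[1+h(2\xi)\right],\qquad h(u)=\frac{u}{\sinh u}.\label{eq:sigma}
\end{equation}
The term $2\mt^2$ cancels the contribution of set $C$ to the AMSB masses above the threshold. Let $\sigma_2$ and $\sigma_3$ be the values for the doublets and triplets, and let $\sigma_1=\frac35\sigma_2+\frac25\sigma_3$. At the messenger scale,
\begin{equation}
\frac{m_i^2}{m_0^2}=2\sum_aC_a(i)\,g_a^4\,(\sigma_a-b_a)+n_i\,y_t^2\left(6y_t^2-G_t\right)+\delta_i .\label{eq:scalars}
\end{equation}
Here $n_i=3,1,2$ for $H_u,\tilde q_3,\tilde t_R$ and is zero otherwise. The term $\delta_i$ is present only for the Higgs doublets and is given in Eq.~(\ref{eq:delta}).

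All slepton masses squared are positive when $\sigma_2>1$ and $\sigma_1>33/5$. This is easy to arrange. For example, $(\kappa,\kappa')=(3,-2)$ gives $\sigma=26.8$.

\section{Gaugino Spectrum}

The gaugino masses depend on the messenger mass matrix $\mathcal M$ only through its determinant. For $N_{tot}$ pairs we define $N$ by
\begin{equation}
\det\mathcal M\propto\phi^{\,N_{tot}-2N}.
\end{equation}
When all masses are of GM type, $N$ is the number of messengers, as in~\cite{gkz}. In our model $\det\mathcal M_C=-M_C^2\phi^2$ is independent of $\kappa$ and $\kappa'$, a device familiar from direct gauge mediation~\cite{inty,cfs}. Thus $N=1$, however heavy we make the sleptons.

We obtain the NLO masses by the method of~\cite{aglr}. Below the messengers, the physical and holomorphic gauge couplings are related by
\begin{equation}
\frac{8\pi^2}{g_a^2}+C_a^{adj}\ln g_a^2+\sum_iT_a(i)\ln Z_i
=\mathrm{Re}\left[(b_a+N_{tot})\ln\phi-\ln\det\mathcal M\right]+\text{const},\label{eq:nsvz}
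\end{equation}
where $T_a$ is the Dynkin index. The sum runs over light fields only, because the messenger $Z$ factors cancel against those in the physical messenger masses.

The finite two-loop matching terms omitted from Eq.~(\ref{eq:nsvz}) do not contribute at NLO. Each involves one messenger loop. The gauge terms are constants for each mass eigenstate, and the Yukawa terms depend only on the doublet-to-singlet mass ratio within a set. Neither has any tree-level dependence on $\phi$.

The $\theta^2$ component of Eq.~(\ref{eq:nsvz}) is
\begin{equation}
\left(\frac{8\pi^2}{g_a^2}-C_a^{adj}\right)M_a=\frac12(b_a+2N)\,\mt-\sum_iT_a(i)\,a_i .
\end{equation}
By Eq.~(\ref{eq:a}), $a_i=m_0\gamma_i$ for all fields except the Higgs doublets, for which
\begin{equation}
a_{H_{u,d}}=m_0\left(\gamma_{H_{u,d}}+2z_{u,d}^2\right).\label{eq:aH}
\end{equation}
The running masses just below the messenger scale are therefore
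\begin{align}
\frac{M_1}{g_1^2m_0}&=\frac{33}{5}+2N+\frac{\frac{199}{25}g_1^2+\frac{27}{5}g_2^2+\frac{88}{5}g_3^2-\frac{26}{5}y_t^2-\frac65(z_u^2+z_d^2)}{16\pi^2},\label{eq:M1}\\
\frac{M_2}{g_2^2m_0}&=1+2N+\frac{\frac95g_1^2+(25+8N)g_2^2+24g_3^2-6y_t^2-2(z_u^2+z_d^2)}{16\pi^2},\\
\frac{M_3}{g_3^2m_0}&=-3+2N+\frac{\frac{11}{5}g_1^2+9g_2^2+(14+12N)g_3^2-4y_t^2}{16\pi^2}.\label{eq:M3}
\end{align}

For $z_{u,d}=0$ these equations also describe the messengers of~\cite{gkz}, in the limit of large $\lambda$ and no soft masses. The leading terms agree with that reference but the NLO terms do not. For the gluino it has $68N/3$ where we have $12N$.

The difference comes from the anomaly-mediated shift of the messenger $B$ term. Let $\epsilon=g_3^2/16\pi^2$. A triplet pair has $F/M=(p+\frac{16}{3}\epsilon)\mt$ at its threshold. Integrating it out changes $M_3$ by $-\epsilon(1+6\epsilon)F/M$~\cite{aglr,ps}. Above the threshold it contributes $\epsilon(1+\frac{34}{3}\epsilon)\mt$. The sum is
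\begin{equation}
(1-p)\,\epsilon\,(1+6\epsilon)\,\mt .
\end{equation}
This vanishes for $p=1$, as decoupling requires, and reproduces Eq.~(\ref{eq:M3}) for $p=-1$. For $N=2$ and the couplings in Eq.~(\ref{eq:inputs}) below, the correction lowers the gluino mass by 8\%.

For $N=1$ the three gauginos lie within a factor of two of one another, and the gluino is the lightest. This case had to be discarded in~\cite{gkz}. We will see that a higgsino can lie just below the gluino.

\section{Solving the $\mu$ Problem}

Integrating out sets $A$ and $B$ produces the operator
\begin{equation}
\int d^4\theta\;\mathcal F(\phi,\phi^\dagger)\,H_uH_d+\text{h.c.}
\end{equation}
We normalize the Higgs fields at the messenger scale and remove $a_{H_{u,d}}$ by a chiral rescaling. Then
\begin{equation}
\mu=\mathcal F|_{\bar\theta^2},\qquad
B=\frac{\mathcal F|_{\theta^4}}{\mathcal F|_{\bar\theta^2}}-a_{H_u}-a_{H_d}.\label{eq:muB}
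\end{equation}

\subsection{One Loop}

For Dirac masses the one-loop K\"ahler potential is~\cite{brignole}
\begin{equation}
K=-\frac{1}{16\pi^2}\,\mathrm{Tr}\;\mathcal M^\dagger\mathcal M\left(\ln\frac{\mathcal M^\dagger\mathcal M}{\Lambda^2|\phi|^2}-1\right).
\end{equation}
In a background of neutral Higgs fields, the neutral messengers of one set have
\begin{equation}
\mathcal M=\begin{pmatrix}M_L&z_uH_u\\ z_dH_d&M_S\end{pmatrix}.
\end{equation}
To find the holomorphic term we set $H_{u,d}^\dagger=0$. The matrix $\mathcal M^\dagger\mathcal M$ then has diagonal entries $|M_L|^2,|M_S|^2$ and off-diagonal entries $M_L^\dagger z_uH_u$, $M_S^\dagger z_dH_d$. Second-order perturbation theory gives
\begin{equation}
\mathcal F=-\frac{z_uz_d}{16\pi^2}\,M_L^\dagger M_S^\dagger\,\frac{\ln|M_L/M_S|^2}{|M_L|^2-|M_S|^2}
=-\frac{z_uz_d}{16\pi^2}\,\frac{M_L^\dagger M_S^\dagger}{|M_LM_S|}\,h(u),\label{eq:F1}
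\end{equation}
where $u=\ln|M_L/M_S|$ and $h$ is defined in Eq.~(\ref{eq:sigma}). The overall mass of the set has dropped out.

Both masses in set $I$ scale as $\phi^{p_I}$. Its contribution is thus
\begin{equation}
\mathcal F_I=-\frac{\eta_If_I}{16\pi^2}\left(\frac{\phi^\dagger}{\phi}\right)^{p_I},\qquad f_I=z_uz_d\,h(u_I),\label{eq:FI}
\end{equation}
where $\eta_I$ is the sign of $M_LM_S$. Expanding in $\theta$, we find at one loop
\begin{equation}
\mu=-m_0\sum_I\eta_If_I\,p_I,\qquad B\mu=m_0\,\mt\sum_I\eta_If_I\,p_I^2 .\label{eq:sums}
\end{equation}

If every messenger has a GM mass, Eq.~(\ref{eq:sums}) gives $B=\mt$ for any choice of couplings. This is the obstruction met in~\cite{gkz}. In our model $(\eta,p)=(1,-1)$ for set $A$ and $(-1,1)$ for set $B$, while $f_A=f_B$. The total is proportional to
\begin{equation}
\frac{\phi^\dagger}{\phi}-\frac{\phi}{\phi^\dagger}=2\mt\left(\bar\theta^2-\theta^2\right),
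\end{equation}
which has no $\theta^4$ component. For any $M_A$ and $M_B$ we obtain
\begin{equation}
\mu=2z_uz_d\,h(u)\,m_0,\qquad B\mu=0\quad\text{at one loop}.\label{eq:main}
\end{equation}
The contribution of set $B$ is consistent with decoupling. Its loop leaves behind a local GM operator for the Higgs doublets, with a coefficient that the exchange symmetry ties to the loop of set $A$.

There are no one-loop Higgs soft masses at this order in $F/M^2$. By dimensional analysis, the one-loop $Z_{H}$ from each set is a function of $u_I$ plus a multiple of $\ln|M_I\phi^{p_I}/\Lambda\phi|^2$. The first piece is independent of $\phi$ and the second has no $\theta^4$ component.

\subsection{A Discrete $R$ Symmetry}

A symmetry underlies the cancellation. Consider $\theta\to i\theta$ together with
\begin{equation}
\fv_A\leftrightarrow\fv_B,\quad \fb_A\leftrightarrow-\fb_B,\quad S_A\leftrightarrow S_B,\quad \bar S_A\leftrightarrow\bar S_B,\quad H_d\to-H_d,\quad \bar u\to-\bar u .
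\end{equation}
Invariance requires $W\to-W$, which holds for all the Yukawa couplings. The replacement $\theta^2\to-\theta^2$ exchanges $\phi$ and $\phi^{-1}$. When $M_A=M_B$, the mass term of each set therefore goes into minus that of the other. The classical Lagrangian of the MSSM and the sets $A,B$ is then invariant, including its SUSY-breaking terms.

Since $H_uH_d$ is odd, the symmetry allows $\mu$ and forbids $B\mu$. It acts on the MSSM fields in the same way as the symmetry imposed on a spurion in~\cite{hl}. Here the SUSY-breaking messenger spectrum realizes it.

It follows that for $M_A=M_B$ the tree-level vertices of this sector generate no $B\mu$, at any loop order and any order in $F/M^2$. A nonzero contribution needs an anomaly-mediated soft term or a loop of set $C$. The latter first appears at three loops.

\subsection{Two Loops}

We now allow $M_A\neq M_B$ and calculate the leading nonzero $B$. A one-particle-irreducible two-loop diagram for $\mathcal F$ contains only one set of messengers. The phase of $\mathcal F_I$ is fixed by the $U(1)$ symmetries under which $M_L$ and $M_S$ are spurions. Hence Eq.~(\ref{eq:FI}) still holds, with $f_I=f(t_I)$ evaluated at the threshold $t_I=\ln(M_I|\phi|^{d_I}/\Lambda)$. By the exchange symmetry, $f$ is the same function for both sets. Its finite two-loop part cancels from $f_A/f_B$, so we need only its running.

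In the holomorphic basis $f\propto h(u)\,(Z_LZ_{\bar L}Z_SZ_{\bar S})^{-1/2}$. The anomalous dimensions are
\begin{equation}
\gamma_L+\gamma_{\bar L}=z_u^2+z_d^2-G_H,\qquad \gamma_S+\gamma_{\bar S}=2(z_u^2+z_d^2),
\end{equation}
and $16\pi^2du/dt$ is the first of these minus the second. This gives
\begin{equation}
\Gamma\equiv16\pi^2\frac{d\ln f}{dt}=3(z_u^2+z_d^2)-G_H+\left(\coth u-\frac1u\right)\left(z_u^2+z_d^2+G_H\right).
\end{equation}

The running has two effects. First, it changes the $\phi$ dependence of $\mathcal F_I$ to $\phi^{\nu_I-p_I}\phi^{\dagger\,\nu_I+p_I}$, with $\nu_I=d_I\Gamma/32\pi^2$. The $\theta^4$ component is $(\nu_I^2-p_I^2)\mt^2$. It has no term linear in $\nu_I$, so this effect enters $B\mu$ only at three loops, as does the running of $\Gamma$ itself. Second, it makes $f_A$ and $f_B$ unequal:
\begin{equation}
\frac{\mathcal F|_{\theta^4}}{\mathcal F|_{\bar\theta^2}}=\mt\,\frac{f_A-f_B}{f_A+f_B}=\frac{\Gamma}{2}\,m_0\ln\frac{M_A}{M_B}.
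\end{equation}
Using Eqs.~(\ref{eq:aH}) and (\ref{eq:muB}), we arrive at
\begin{equation}
B=m_0\left[G_H-3y_t^2-2(z_u^2+z_d^2)+\frac{\Gamma}{2}\ln\frac{M_A}{M_B}\right].\label{eq:B}
\end{equation}
Thus $B$ is of the same order as $\mu$ and the gaugino masses. Moving away from the symmetric point $M_A=M_B$ costs only a logarithm.

We can check Eq.~(\ref{eq:B}) independently at $u=0$ and $M_A=M_B$, by inserting the AMSB soft terms of the full theory into Eq.~(\ref{eq:F1}). The mean of the doublet and singlet $B$ terms in set $I$ is $\bar B_I=p_I\mt-\Gamma m_0/2$. The two messenger $A$ terms sum to $A_z=-(\Gamma+\gamma'_{H_u}+\gamma'_{H_d})m_0$. The threshold corrections to $a_{H_{u,d}}$ cancel between the sets. To leading order,
\begin{equation}
B=-\frac{\sum_I\eta_I\bar B_I(\bar B_I-A_z)}{\sum_I\eta_I\bar B_I}=-\left(\gamma'_{H_u}+\gamma'_{H_d}\right)m_0 .
\end{equation}
With both sets present $\gamma'_{H_{u,d}}=\gamma_{H_{u,d}}+2z_{u,d}^2$, in agreement with Eq.~(\ref{eq:B}).

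The two-loop Higgs soft masses follow from Eq.~(\ref{eq:m}). Set $B$ decouples, and set $A$ has $d=-2$ and $\Delta\gamma_{H_{u,d}}=z_{u,d}^2$. With set $B$ removed, $\beta'_{z_u}=z_u(4z_u^2+3y_t^2-G_H)$ and $\beta'_{z_d}=z_d(4z_d^2-G_H)$. The extra terms in Eq.~(\ref{eq:scalars}) and the top $A$ term are
\begin{equation}
\begin{aligned}
\delta_{H_u}&=4z_u^2\left(4z_u^2+3y_t^2-G_H\right),\qquad \delta_{H_d}=4z_d^2\left(4z_d^2-G_H\right),\\
A_t&=m_0\left(G_t-6y_t^2-2z_u^2\right).
\end{aligned}\label{eq:delta}
\end{equation}
The result is the same if set $B$ is the lighter one. It then adds $2z^4$ to both $\beta'\cdot\partial\Delta\gamma$ and $\Delta\beta\cdot\partial\gamma$ in $\partial^2_{t_M}\ln Z$, and the two additions cancel.

\subsection{Stability of the Cancellation}

Suppose first that the singlet-to-doublet mass ratios of the two sets are unrelated. Eq.~(\ref{eq:sums}) gives
\begin{equation}
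\delta B=\mt\,\frac{h(u_A)-h(u_B)}{h(u_A)+h(u_B)}\simeq\frac{4\pi^2}{3}\left(u_B^2-u_A^2\right)m_0 ,
\end{equation}
where the last form holds for small $u_I$. There is no linear term because $h$ is even. If the singlet and doublet masses in each set agree within a factor of $\sqrt2$, then $|\delta B|\leq1.6\,m_0$. No precise relation between the ratios is needed.

Next we consider higher orders in $x_I=\mt/M_I$, taking $u=0$. In the background $z_uH_u=z_dH_d=\chi$, a set with $\eta=1$ has masses $M\pm\chi$ and a common $F$ term. Each eigenvalue contributes
\begin{equation}
v(y)=\frac{1}{32\pi^2}\left[(y+F)^2\ln(y+F)+(y-F)^2\ln(y-F)-2y^2\ln y\right]
\end{equation}
to the potential, up to a constant, where $y=|M\pm\chi|^2$. The quadratic part of the sum is $2(v'+M^2v'')|\chi|^2+M^2v''(\chi^2+\chi^{*2})$. A set with $\eta=-1$ is obtained by reversing the sign of $z_d$. The exact one-loop terms are then
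\begin{align}
\delta(B\mu)&=-\frac{z_uz_d}{16\pi^2}\sum_I\eta_IM_I^2\ln(1-x_I^2),\\
\delta m^2_{H_{u,d}}&=\frac{z_{u,d}^2}{16\pi^2}\sum_IM_I^2\left[2\ln(1-x_I^2)+x_I\ln\frac{1+x_I}{1-x_I}\right].
\end{align}
The first vanishes for $M_A=M_B$, as the symmetry requires. For small $x_I$,
\begin{equation}
\delta B=4\pi^2\left(x_A^2-x_B^2\right)m_0,\qquad
\delta m^2_{H_{u,d}}=-\frac{16\pi^2}{3}z_{u,d}^2\left(x_A^2+x_B^2\right)m_0^2 .
\end{equation}
For $\lambda_{A,B}\geq10$ these are at most $0.4\,m_0$ and $1.1\,z_{u,d}^2m_0^2$ in magnitude.

The cancellation does depend on the structural assumptions of section 3. Hard breaking of the exchange symmetry, or an admixture of the wrong kind of mass in set $A$ or $B$, must be below about one percent. Neither is generated radiatively.

\subsection{The Size of $\mu$}

To preserve the compression, $\mu$ must be close to the gluino mass, which is about $m_0$. By Eq.~(\ref{eq:main}) this requires $z_uz_d\approx1/2$. We now check with the one-loop RGEs that such couplings stay perturbative. At a common messenger scale $M\approx4\times10^6$~GeV we take
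\begin{equation}
g_1^2=0.25,\quad g_2^2=0.41,\quad g_3^2=0.78,\quad y_t^2=0.48,\quad z_u^2=0.45,\quad z_d^2=0.55 .\label{eq:inputs}
\end{equation}
The first four approximate the measured couplings evolved to this scale. They give $G_H=1.38$ and $G_t=5.61$.

Let $\ell=\ln(Q/M)/8\pi^2$. All three gauge couplings grow above $M$. At $\ell=0.279$, or $Q\approx10^{16}$~GeV, they reach $g_a^{-2}=(1.05,1.05,1.00)$. The Yukawa couplings obey
\begin{equation}
\frac{d\ln y_t^2}{d\ell}=6y_t^2+2z_u^2-G_t,\quad
\frac{dz_u^{-2}}{d\ell}=-5-\frac{3y_t^2-G_H}{z_u^2},\quad
\frac{dz_d^{-2}}{d\ell}=-5+\frac{G_H}{z_d^2}.
\end{equation}

As long as $z_u^2\leq1.3$, the first equation makes $y_t$ decrease, so $3y_t^2-G_H\leq0.06$. Integrating the second equation with this bound gives $z_u^2\leq1.25$ for $\ell\leq0.279$. The condition $z_u^2\leq1.3$ is therefore never violated. Using $G_H\geq1.38$ in the third equation gives $z_d^2\leq1.04$ over the same range.

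The couplings in Eq.~(\ref{eq:inputs}) thus remain perturbative up to unification, and for $u=0$ they give $\mu=0.995\,m_0$. Raising $z_d^2(M)$ to $0.70$ gives $\mu=1.12\,m_0$, with $z_d^2\leq2.6$ at unification.

\section{Complete Example Spectra}

We now impose EWSB, using Eq.~(\ref{eq:inputs}) with $u=0$ and $M_A=M_B=M_C=M$. All Higgs sector parameters are calculated from the model. In this section masses are in units of $m_0$.

At the messenger scale Eqs.~(\ref{eq:B}) and (\ref{eq:delta}) give
\begin{equation}
B=-2.06,\qquad A_t=1.83,\qquad \delta_{H_u}=3.35,\qquad \delta_{H_d}=1.80 .
\end{equation}
We run down to the stop scale $Q_0=e^{-6}M$ with the one-loop RGEs, using the leading-order gaugino masses in the running. Let $\tau=\ln(M/Q)/8\pi^2$. Then $g_a^{-2}(\tau)=g_a^{-2}(0)+b_a\tau$ and $y_t^2(\tau)=y_t^2(0)E/D$, where
\begin{equation}
E=\exp\int_0^\tau G_t\,d\tau',\qquad D=1+6y_t^2(0)\int_0^\tau E\,d\tau' .
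\end{equation}
The soft terms are
\begin{align}
m_i^2(\tau)&=m_i^2(0)+\Delta_i-n_iJ, &
\Delta_i&=\sum_a\frac{2C_a(i)}{b_a}\left[M_a^2(0)-M_a^2(\tau)\right],\\
J&=\frac{y_t^2(0)}{D}\int_0^\tau E\left(\Sigma+\Delta_\Sigma+A_t^2\right)d\tau', &
A_t&=\frac1D\Big[A_t(0)-\int_0^\tau D\sum_ac_ag_a^2M_a\,d\tau'\Big].
\end{align}
Here $\Sigma$ and $\Delta_\Sigma$ are the sums of $m_i^2(0)$ and $\Delta_i$ over $H_u,\tilde q_3,\tilde t_R$. We have dropped the hypercharge trace, which shifts the masses squared by less than $0.02$.

The integrands are smooth, and Simpson's rule with the following values is sufficient:
\begin{center}
\begin{tabular}{c|cccc}
$\tau$&$E$&$D$&$A_t$&$\Delta_\Sigma$\\ \hline
0&1&1&1.83&0\\
0.038&1.246&1.122&1.69&0.43\\
0.076&1.577&1.276&1.57&0.92
\end{tabular}
\end{center}
We find $J=0.0360\,\Sigma+0.12$ at $Q_0$. The remaining equations are $d\ln\mu/d\tau=(G_H-3y_t^2)/2$ and $dB/d\tau=-3y_t^2A_t-3g_2^2M_2-\frac35g_1^2M_1$. Altogether, at $Q_0$,
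\begin{equation}
\begin{aligned}
m^2_{H_u}&=0.205\,\sigma_2-0.346\,\sigma_3-1.61, &\qquad \mu&=0.985,\\
m^2_{H_d}&=0.263\,\sigma_2+0.008\,\sigma_3+1.61, & B&=-2.40 .
\end{aligned}
\end{equation}

For $m_Z\ll m_0$ the tree-level conditions for EWSB are
\begin{equation}
\left(m_{H_u}^2+\mu^2\right)\left(m_{H_d}^2+\mu^2\right)=(B\mu)^2,\qquad
\tan\beta=\frac{m_{H_d}^2+\mu^2}{|B\mu|}.
\end{equation}
The first fixes $\sigma_3$ in terms of $\sigma_2$, with $\sigma_3\approx0.59\,\sigma_2-2.5$ over the range of interest. This is the usual tuning of the weak scale. As in~\cite{cfs}, the difference between doublet and triplet messengers allows $\mu$ to lie well below the stop masses. Two solutions are listed in Table~\ref{tab:spectra}.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|}
&&Point 1&Point 2\\ \hline
inputs:&$\sigma_2$&50&120\\
&$\sigma_3$ (from EWSB)&27&69\\
&$\kappa_2,\ \kappa_3$ for $\kappa+\kappa'=1$&4.1,\ 3.0&6.3,\ 4.8\\ \hline
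sleptons:&$m_{\tilde e_L}$&3.6&5.7\\
&$m_{\tilde e_R}$&1.7&2.7\\ \hline
squarks:&$m_{\tilde q_L}$&7.8&12.1\\
&$m_{\tilde u_R}$&7.1&11.0\\
&$m_{\tilde d_R}$&7.0&10.9\\ \hline
stops:&$m_{\tilde t_L}$&7.5&11.6\\
&$m_{\tilde t_R}$&6.2&9.8\\ \hline
gauginos:&$M_1$&1.93&1.93\\
&$M_2$&1.26&1.26\\
&$m_{\tilde g}$&1.06&1.10\\ \hline
Higgs sector:&$\mu$&0.99&0.99\\
&$m_A$&4.0&5.9\\
&$\tan\beta$&6.7&15\\
\end{tabular}
\caption{Example spectra in units of $m_0$. The gluino entry is a pole mass, and the other masses are running masses at $Q_0$.}
\label{tab:spectra}
\end{center}
\end{table}

For the gauginos, Eqs.~(\ref{eq:M1})--(\ref{eq:M3}) give $M_a/g_a^2=(8.69,\,3.18,\,-0.857)$, and at $Q_0$ we have $g_a^2=(0.222,\,0.398,\,0.949)$. For heavy squarks the one-loop gluino pole mass is~\cite{pbmz}
\begin{equation}
m_{\tilde g}=|M_3(Q)|\left[1+\frac{g_3^2}{16\pi^2}\left(12+9\ln\frac{Q^2}{M_3^2}+6\ln\frac{m_{\tilde q}^2}{Q^2}\right)\right],
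\end{equation}
which we evaluate at $Q=Q_0=\sqrt{m_{\tilde t_L}m_{\tilde t_R}}$.

At both points the higgsino is the lightest superpartner, and the gluino is about 10\% heavier. The corresponding mass ratio for the $\mu$ sector of~\cite{gkz} is about five. For $\mt=220$~TeV, the gluino is near 1.5~TeV and the stops are near 10 and 15~TeV at the two points. Stops of this order are needed for a 125~GeV Higgs boson with small mixing~\cite{bgss}, although we have not calculated the Higgs mass.

The table evaluates the formulae above directly and is not a precision spectrum. It omits higher powers of $F/M^2$, two-loop running, and the loop corrections to the EWSB conditions. We expect errors of roughly 10\%, comparable to the gluino-higgsino splitting itself. The splitting is in any case adjustable, because $\mu$ is proportional to $z_d$ while Eq.~(\ref{eq:M3}) does not contain $z_d$.

\section{Conclusions}

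AMSB offers two ways to give messengers a mass proportional to $\mt$, and they have opposite values of $F/M$. We have used both to build a gaugomaly model with a compressed spectrum, positive slepton masses squared, and a working Higgs sector. Two sets of messengers related by an exchange symmetry generate $\mu$ at one loop, Eq.~(\ref{eq:main}), while $B\mu$ and the Higgs soft masses squared arise at two loops, Eqs.~(\ref{eq:B}) and (\ref{eq:delta}). A third set lifts the sleptons without affecting the gauginos. This solves the $\mu$ problem left open in~\cite{gkz} without the singlet VEVs or small parameters of~\cite{hl,cailuty}.

Because $\mu$ can be as large as the gluino mass, the $N=1$ spectrum now has a neutral lightest superpartner and remains compressed. We have also corrected the NLO messenger threshold in the gaugino masses for arbitrary $N$.

The model has some costs. Several mass terms are set to zero, a choice that is radiatively stable but that we have not derived from a symmetry. The mass coefficients in our examples range from about 20 to 200, and $\kappa$ and $\kappa'$ cancel to one part in three to six. We have also not studied collider limits or cosmology. In particular, a stable higgsino this close to the wino would need a small relic abundance to evade direct detection, and the lightest messengers are stable unless messenger number is weakly broken.

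\end{document}
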